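\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[A Ramsey theorem for spheres]{A Ramsey theorem for the spheres of Banach spaces of density continuum}
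\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sierpi\'nski's coloring shows that the uncountable Ramsey theorem fails at the continuum, and this
coloring can be realized by the distances in a subset of a unit sphere. Can an entire Banach space of
density $2^\omega$ behave in the same way? We show that consistently it cannot.

Starting from a measurable cardinal we obtain a model where the following holds for every Banach space
$\X$ of density at least $2^\omega$. Given $\varepsilon>0$ and a uniformly continuous map $F$ from
$S_\X\times S_\X$ into a compact metric space, there is a $(1-\varepsilon)$-separated sequence
of unit vectors of length $\omega_1$ on whose increasing pairs $F$ oscillates by at most $\varepsilon$.
In particular all these spaces contain uncountable approximately equilateral sets. So the existence
of a hyperlateral space of density $2^\omega$ is independent of {\sf ZFC}, which settles a question of
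Koszmider at this density. The proof combines a forcing construction modelled on Shelah's with the
Borsuk-Ulam theorem. The analogous statement for triples is false in {\sf ZFC}.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

All Banach spaces in this paper are real, and $S_\X$ stands for the unit sphere of $\X$.
We start with the metric notions which we study.

\begin{definition}
Let $r,\varepsilon>0$. A subset $\Y$ of a Banach space is
\begin{enumerate}
\item $r$-separated if the distances between its distinct points are at least $r$,
\item equilateral if all these distances are equal,
\item $\varepsilon$-approximately $r$-equilateral if they all lie in $(r-\varepsilon,r+\varepsilon)$.
\end{enumerate}
A nonseparable Banach space is hyperlateral if for some $\varepsilon>0$ its unit sphere has no uncountable
$\varepsilon$-approximately $1$-equilateral subset.
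\end{definition}

Hyperlateral spaces were introduced by Koszmider in \cite{pk-ramsey}. We use the equivalent form of his
definition given by \cite[Proposition 18]{pk-ramsey}.

Ramsey's theorem yields infinite approximately equilateral sets in all infinite dimensional spaces.
The Erd\H{o}s-Rado theorem yields uncountable ones in all spaces of density bigger than $2^\omega$;
for other geometric uses of that theorem see \cite{terenzi, hkr}. At $2^\omega$ the method breaks down.
Sierpi\'nski \cite{sierpinski} colored the pairs of reals with two colors so that no uncountable set is monochromatic,
and his two colors can be realized as the distances $1$ and $2$ on a subset of a unit sphere
\cite[Proposition 34]{pk-ramsey}. Exact forms of regularity do fail at this density in {\sf ZFC}.
There are spaces of density $2^\omega$ without uncountable equilateral sets \cite{pk-kottman, pk-hugh},
and the sphere of the space from \cite{pk-kottman} has no uncountable $1$-separated subset.

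Approximate regularity is a more delicate matter. Under {\sf CH} there are hyperlateral spaces of density
$\omega_1=2^\omega$; see \cite{ghk, equi, pk-kamil} and \cite[Theorem 8]{pk-ramsey}. On the other hand, metric
dichotomies proved in \cite{pk-ramsey} exclude hyperlateral spaces from several classes, for example from the subspaces of
$\ell_\infty$ under the Open Coloring Axiom. Under Martin's axiom and the negation of {\sf CH}, nonseparable $C(K)$ spaces
\cite{equi} and nonseparable combinatorial spaces \cite{bmr} even contain uncountable equilateral sets. Each of these positive
results depends on the particular form of the norm.

Question $(E')$ of \cite{pk-ramsey} asks whether hyperlateral spaces exist in {\sf ZFC}. It is pointed out there that the
colorings available in {\sf ZFC} make this plausible, but that the linear structure might prevent one from spreading a
coloring over all uncountable subsets of a sphere. At the cardinality of Sierpi\'nski's coloring the question reads:
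\begin{itemize}
\item[($R$)] Is there in {\sf ZFC} a hyperlateral Banach space of density $2^\omega$?
\end{itemize}
We show that the obstruction is real and that the answer to $(R)$ is negative, provided that measurable cardinals are
consistent. In fact the distance can be replaced by any uniformly continuous coloring.

\begin{definition}\label{def-ramsey}
The unit sphere of a Banach space $\X$ is Ramsey if for every compact metric space $Z$, every uniformly continuous
$F:S_\X\times S_\X\to Z$ and every $\varepsilon>0$ there is a sequence $(y_\alpha)_{\alpha<\omega_1}$ in $S_\X$ such that
\begin{enumerate}
\item $\dist(y_\beta,\spn\{y_\alpha:\alpha<\beta\})\geq1-\varepsilon$ for every $\beta<\omega_1$,
\item the set $\{F(y_\alpha,y_\beta):\alpha<\beta<\omega_1\}$ has diameter at most $\varepsilon$.
\end{enumerate}
\end{definition}

Condition (1) makes the sequence $(1-\varepsilon)$-separated; without it one could take any sequence in a small ball.
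By the Riesz lemma and the Erd\H{o}s-Rado theorem, all spaces of density bigger than $2^\omega$ have Ramsey spheres.
Our main result is that consistently this is already so at $2^\omega$.

\begin{theorem}\label{main}
If the existence of a measurable cardinal is consistent with {\sf ZFC}, then it is consistent with
${\sf ZFC}+{\sf MA}(\omega_1)$ that every Banach space of density at least $2^\omega$ has a Ramsey unit sphere.
\end{theorem}
\begin{proof} Combine Propositions \ref{ap>ramsey} and \ref{con-ap}.
\end{proof}

\begin{corollary}\label{main-equi}
In the model of Theorem \ref{main} the following hold for every Banach space $\X$ of density at least $2^\omega$ and
every $\varepsilon>0$.
\begin{enumerate}
\item $S_\X$ contains an uncountable $\varepsilon$-approximately $1$-equilateral set. So $\X$ is not hyperlateral.
\item There are $(y_\alpha)_{\alpha<\omega_1}$ in $S_\X$ and a norm $N$ on $\R^2$ such that
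$$(1-\varepsilon)N(s,t)\leq\|sy_\alpha+ty_\beta\|\leq(1+\varepsilon)N(s,t)$$
for all $\alpha<\beta<\omega_1$ and $s,t\in\R$.
\end{enumerate}
Hence, relative to a measurable cardinal, the existence of a hyperlateral Banach space of density $2^\omega$ is
independent of {\sf ZFC}.
\end{corollary}
\begin{proof} Items (1) and (2) come from Proposition \ref{ramsey>equi}. The other half of the independence is given by
the examples under {\sf CH} quoted above.
\end{proof}

Several natural strengthenings of Theorem \ref{main} are refutable in {\sf ZFC}. By Sierpi\'nski's coloring, the sphere
cannot be replaced by its arbitrary separated subset of cardinality $2^\omega$. By \cite{pk-kottman}, one cannot take
$\varepsilon=0$ in either clause of Definition \ref{def-ramsey}. By \cite[Theorem 9]{pk-ramsey}, one cannot ask for the
spheres to be almost dichotomous in the sense of that paper. Finally, pairs cannot be replaced by triples.

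\begin{theorem}\label{main-triples}
There is a Banach space of density $2^\omega$ such that, for every $r>0$ and every $r$-separated sequence
$(x_\alpha)_{\alpha<\omega_1}$ in it, the set
$\{\|x_\alpha+x_\beta-2x_\gamma\|:\alpha<\beta<\gamma<\omega_1\}$ has diameter at least $r/8$.
\end{theorem}
\begin{proof} See Proposition \ref{triples}.
\end{proof}

Let us explain how Sierpi\'nski's coloring is circumvented. Shelah \cite{shelah1, shelah4} proved, using large cardinals,
that consistently every coloring of the pairs of $2^\omega$ with finitely many colors takes at most two values on some uncountable set.
As in Sierpi\'nski's example, the two remaining colors record whether the well-order agrees with an auxiliary order.
Imagine two families of vectors $(x_\alpha)$ and $(x'_\alpha)$ such that, for each $t\in[0,1]$, the family
$(1-t)x_\alpha+tx'_\alpha$ has only two distances $r_+(t)$ and $r_-(t)$. If the auxiliary order can be reversed in one family
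without changing it in the other, then we can arrange that $r_+-r_-$ has opposite signs at $0$ and at $1$.
The two distances then coincide for some $t$. With $n$ families, the weights and the orientations together form a sphere of
dimension $n-1$, and the Borsuk-Ulam theorem takes the place of the intermediate value theorem.

The following principle isolates what is needed for this argument. An \emph{$n$-block} is an $n$-element set $b$ of ordinals.
Its increasing enumeration is $b(1),\dots,b(n)$, and $b<b'$ means that $\max b<\min b'$. For a $2n$-block $L$ and
$\sigma\in\{0,1\}^n$ put
$$L_\sigma=\{L(2i-1+\sigma(i)):1\leq i\leq n\},\qquad \bar\sigma=1-\sigma.$$
Thus $L_\sigma$ picks one point from each of the $n$ consecutive pairs in $L$, and $L_{\bar\sigma}$ picks the other one.

\begin{definition}\label{def-ap}
Let $\kappa$ be a cardinal, $n\geq1$ and $C$ a finite set. Suppose that $c$ assigns a set $c(b,b')\subseteq C$ to each
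pair $b<b'$ of $n$-blocks in $\kappa$. We call $c$ an antipodal coloring if for all $2n$-blocks $L<R$ in $\kappa$ there is
$\sigma\in\{0,1\}^n$ with
$$c(L_\sigma,R_{\bar\sigma})\cap c(L_{\bar\sigma},R_\sigma)\neq\emptyset.$$
A sequence $(b_\alpha)_{\alpha<\omega_1}$ of $n$-blocks is homogeneous for $c$ if there is $k\in C$ such that
$b_\alpha<b_\beta$ and $k\in c(b_\alpha,b_\beta)$ whenever $\alpha<\beta$. The antipodal principle $\AP(\kappa)$ says that
every antipodal coloring on $\kappa$, for any $n$ and $C$, has a homogeneous sequence.
\end{definition}

The case $n=1$ implies Shelah's two-color relation: given a coloring $d$ with finitely many values, let $c(\{\xi\},\{\eta\})$
consist of all sets of at most two colors which contain $d(\xi,\eta)$. Our consistency proof follows the plan of
\cite{shelah1}: a finite support iteration, a system of isomorphic elementary submodels, and a c.c.c. forcing with finite
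homogeneous sets. What we add is the independent splitting of the coordinates of a block (Lemma \ref{split}) and the
topological use made of it. The proof is given in full and does not quote Shelah's theorem. In the countable setting the
Borsuk-Ulam theorem is a classical tool for constructing regular sequences in normed spaces, see \cite{day}.

Section 2 collects the notation and the set-theoretic tools. In Section 3 we derive the geometric statements from the antipodal
principle; no forcing is used there. Section 4 proves the consistency of the principle. Section 5 contains the example for
triples, and Section 6 some open problems.

\section{Preliminaries}

\subsection{Notation and terminology}

Our set-theoretic terminology is that of \cite{jech}. In forcing, $p\leq q$ means that $p$ is stronger. The restriction of a
function $p$ to $A\cap\dom(p)$ is $p|A$. We put
$$\Delta_n=\{a\in[0,1]^n:a_1+\dots+a_n=1\}.$$
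For $a\in\Delta_n$ and an $n$-block $b$ in $\kappa$, the function $a[b]:\kappa\to[0,1]$ has the value $a_i$ at $b(i)$ and vanishes
outside $b$. The set of all such functions is $\Delta_n(\kappa)$. For infinite $\kappa$ we view it as the union of the faces with
at most $n$ vertices of the simplex spanned by $\kappa$; thus $\Delta_n(\kappa)\subseteq\Delta_{n+1}(\kappa)$.

The Riesz lemma is used in the following form: if $\Y$ is a proper closed subspace of $\X$ and $\lambda>1$, then some $e\in\X$
satisfies $\dist(e,\Y)\geq1$ and $\|e\|\leq\lambda$. The Borsuk-Ulam theorem \cite{matousek} says that every continuous map
$\Psi$ from the unit sphere of an $n$-dimensional normed space into $\R^{n-1}$ satisfies $\Psi(x)=\Psi(-x)$ for some $x$.

\subsection{Finite support iterations}

We present iterations in such a way that conditions are simply finite functions. Let $\PP_\eta$ be the set of all finite
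partial functions from the ordinal $\eta$ into $\omega_1$.

\begin{definition}
A tower of length $\eta$ is a sequence $T=(\dot\leq_\zeta:\zeta<\eta)$ where each $\dot\leq_\zeta$ is a $\PP_\zeta$-name forced to be a
c.c.c. preorder on $\omega_1$. Here the sets $\PP_\xi$, $\xi\leq\eta$, are preordered recursively: $p\leq q$ if
$\dom(q)\subseteq\dom(p)$ and
$$p|\zeta\forces_{\PP_\zeta}p(\zeta)\mathrel{\dot\leq_\zeta}q(\zeta)\quad\hbox{for all }\zeta\in\dom(q).$$
\end{definition}

By induction on $\eta$, the set $\PP_\eta$ is dense in the finite support iteration of these preorders, each with a largest
element adjoined. So $\PP_\eta$ is c.c.c. by the Solovay-Tennenbaum theorem, and $\PP_\xi$ is a complete suborder of $\PP_\eta$ for
$\xi\leq\eta$.

\begin{lemma}\label{glue}
Let $p,q,s$ be conditions in $\PP_\eta$.
\begin{enumerate}
\item If $p\supseteq q$, then $p\leq q$.
\item If $q=q_1\cup\dots\cup q_m$ and $p\leq q_j$ for all $j$, then $p\leq q$.
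\item If $\dom(s)\subseteq A$ and $s\leq p|A$, then $s\cup p|(\eta\setminus A)$ extends both $s$ and $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) are immediate from the definition of the order. In (3), the union extends $s$, hence $p|A$, and it extends
$p|(\eta\setminus A)$. Now apply (2).
\end{proof}

\subsection{Models generated by indiscernibles}

Let $U$ be a normal measure on $\kappa$. Rowbottom's theorem \cite[Theorem 10.22]{jech} says that for every $X\subseteq[\kappa]^m$
there is $A\in U$ such that $[A]^m$ is included in $X$ or disjoint from it. The next lemma is a standard consequence; we include the proof.

\begin{lemma}\label{models}
Let $\kappa$ be measurable, $D\subseteq\kappa$ a club, $x_0\in V_\kappa$, and let $\AAA$ be an expansion of $(V_\kappa,\in)$ by
finitely many relations. There are an unbounded $I\subseteq D$, elementary submodels $M_u\prec\AAA$ for finite $u\subseteq I$, and
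isomorphisms $\pi_{u,v}:M_u\to M_v$ for $|u|=|v|$, with the following properties.
\begin{enumerate}
\item $\omega_1\cup\{x_0\}\cup u\subseteq M_u$.
\item $\pi_{u,v}[u]=v$, the map $\pi_{u,u}$ is the identity, and $\pi_{v,w}\circ\pi_{u,v}=\pi_{u,w}$. If $u'\subseteq u$ and
$v'=\pi_{u,v}[u']$, then $\pi_{u,v}$ extends $\pi_{u',v'}$.
\item $M_u\cap M_v=M_{u\cap v}$.
\item Let $\gamma\in I$. If $u\subseteq\gamma$, then $M_u\cap\kappa\subseteq\gamma$. If $u\cap\gamma=\emptyset$, then
$M_u\cap\gamma\subseteq M_\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a normal measure $U$ on $\kappa$ and a large regular $\chi$. Take $\NN\prec H(\chi)$ of cardinality $\omega_1$ with
$\omega_1\cup\{\kappa,U,D,\AAA,x_0\}\subseteq\NN$, and put $I=\bigcap(U\cap\NN)$. Then $I\in U$ and $I\subseteq D$. By Rowbottom's theorem
and elementarity we have:
\begin{itemize}
\item[$(*)$] if $X\in\NN$ is a subset of $[\kappa]^m$ which meets $[I]^m$, then $[I]^m\subseteq[A]^m\subseteq X$ for some $A\in U\cap\NN$.
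\end{itemize}
Define
$$M_u=\{f(u):f\in\NN,\ f:[\kappa]^{|u|}\to V_\kappa\},\qquad \pi_{u,v}(f(u))=f(v).$$
Functions choosing witnesses of existential formulas can be found in $\NN$, so $M_u\prec\AAA$ by the Tarski-Vaught test.
By $(*)$ the maps $\pi_{u,v}$ are well defined isomorphisms. Using constant functions, coordinate functions and compositions
with projections we get (1), (2), and $M_{u'}\subseteq M_u$ for $u'\subseteq u$. Also $M_\emptyset=\NN\cap V_\kappa$.

For (3), let $x\in M_v$ and let $w$ be minimal under inclusion with $x\in M_w$. It suffices to show that $w\subseteq v$. Write
$x=f(w)=g(v)$ with $f,g\in\NN$, put $m=|w|$, and suppose that $w(i)\notin v$. By $(*)$ the equality $f(w)=g(v)$ survives when
$w\cup v$ is moved by any increasing map into $I$. Take two such maps which differ only at $w(i)$. They show that the set
$$X=\{t\in[\kappa]^{m+1}:f(t\setminus\{t(i)\})=f(t\setminus\{t(i+1)\})\}$$
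meets $[I]^{m+1}$. Let $A$ be given by $(*)$. For $t\in[A]^m$ the value $f(t)$ depends only on $t\setminus\{t(i)\}$. So there is
$h\in\NN$ with $f(t)=h(t\setminus\{t(i)\})$ for all $t\in[A]^m$. Then $x\in M_{w\setminus\{w(i)\}}$, against the minimality of $w$.

For (4), let $f\in\NN$ map $[\kappa]^m$ into $V_\kappa$. The ordinals $\gamma$ such that all ordinal values of $f$ on $[\gamma]^m$ are
below $\gamma$ contain a club belonging to $\NN$. This club includes $I$, which proves the first assertion. Next suppose that
$u\in[I]^m$, $m\geq1$, and that $x=f(u)$ is an ordinal below $\min u$. Choose in $\NN$ a sequence $(A_\xi)_{\xi<\kappa}$ in $U$ such that
$f$ is either constantly $\xi$ or never $\xi$ on $[A_\xi]^m$. Its diagonal intersection includes $I$, so $u\subseteq A_x$. Thus $x$ is the
unique value which $f$ takes constantly on $[A]^m$ for some $A\in U$. It follows that $x\in\NN$.
\end{proof}

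By (3), every $x\in\bigcup_uM_u$ has a least $u$ with $x\in M_u$. We call it the \emph{support} of $x$. By (2), all the maps
$\pi_{u,v}$ fix $M_\emptyset$ pointwise.

\section{The spheres of Banach spaces under the antipodal principle}

We first show that the antipodal principle gives a Ramsey theorem for the simplex spanned by $\kappa$. Then we map the low dimensional
faces of this simplex into the sphere of a given space. In this section $\R^{n-1}$ carries the supremum norm $|\cdot|$.

\begin{proposition}\label{simplex}
Assume $\AP(\kappa)$. Let $n\geq2$ and let $\Phi:\Delta_n(\kappa)\times\Delta_n(\kappa)\to\R^{n-1}$ be bounded. Suppose that the maps
$$\Phi_{b,b'}(a)=\Phi(a[b],a[b']),\qquad a\in\Delta_n,$$
where $b<b'$ are $n$-blocks, form an equicontinuous family. Then for every $\theta>0$ there are $a\in\Delta_n$, $v\in\R^{n-1}$ and an
increasing sequence $(b_\alpha)_{\alpha<\omega_1}$ of $n$-blocks such that $|\Phi_{b_\alpha,b_\beta}(a)-v|<2\theta$ for all $\alpha<\beta$.
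\end{proposition}
\begin{proof}
Choose a finite $A\subseteq\Delta_n$ such that for each $a\in\Delta_n$ some $a^*\in A$ satisfies
$|\Phi_{b,b'}(a)-\Phi_{b,b'}(a^*)|<\theta$ for all $b<b'$. Choose a finite $W\subseteq\R^{n-1}$ such that every value of $\Phi$ is at distance
less than $\theta$ from $W$. Put
$$c(b,b')=\{(a,v)\in A\times W:|\Phi_{b,b'}(a)-v|<2\theta\}.$$
A homogeneous sequence for $c$ is what we need, so it is enough to check that $c$ is antipodal.

Fix $2n$-blocks $L<R$. Every point of the unit sphere of $\ell_1^n$ has the form $x=((-1)^{\sigma(i)}a_i)_{i\leq n}$ with $a\in\Delta_n$ and
$\sigma\in\{0,1\}^n$. Put
$$\Psi(x)=\Phi(a[L_\sigma],a[R_{\bar\sigma}]).$$
The point $x$ determines $a$, and it determines $\sigma(i)$ unless $a_i=0$. If $a_i=0$, then neither $a[L_\sigma]$ nor $a[R_{\bar\sigma}]$ depends on
$\sigma(i)$. So $\Psi$ is well defined. It is continuous on each closed orthant, hence continuous. Replacing $x$ by $-x$ replaces $\sigma$ by
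$\bar\sigma$. So the Borsuk-Ulam theorem gives $a$ and $\sigma$ with
$$\Phi_{L_\sigma,R_{\bar\sigma}}(a)=\Phi_{L_{\bar\sigma},R_\sigma}(a).$$
If $v\in W$ is at distance less than $\theta$ from this common value, then $(a^*,v)$ belongs to both $c(L_\sigma,R_{\bar\sigma})$ and
$c(L_{\bar\sigma},R_\sigma)$.
\end{proof}

The next lemma is a version of the Riesz lemma with parameters. Convex combinations of the usual Riesz vectors would give a separation
constant depending on $n$, which is not enough for our purpose.

\begin{lemma}\label{riesz-simplex}
Let $\kappa$ be regular and uncountable, let $\X$ have density at least $\kappa$, and let $n\geq1$ and $0<\varepsilon<1$. There is
$z:\Delta_n(\kappa)\to S_\X$ such that
\begin{enumerate}
\item the maps $a\mapsto z(a[b])$ on $\Delta_n$, where $b$ is an $n$-block, are equicontinuous,
\item for every $x\in\Delta_n(\kappa)$ the distance from $z(x)$ to the span of all $z(x')$ with $\supp(x')<\supp(x)$ is at least $1-\varepsilon$.
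\end{enumerate}
\end{lemma}
\begin{proof}
Passing to a subspace we may assume that $\X$ has density $\kappa$. Write it as the union of an increasing sequence
$(\X_\gamma)_{\gamma<\kappa}$ of closed subspaces of density less than $\kappa$. Put $\theta=\varepsilon/(2n)$ and $\lambda_d=1+2d\theta$. By
induction on $d\leq n$ we define a map $w$ on $\Delta_d(\kappa)$ so that the maps $a\mapsto w(a[b])$, for $d$-blocks $b$, are equicontinuous and
\begin{equation}\label{w}
\|w(x)\|\leq\lambda_d,\qquad\dist(w(x),\X_{\min\supp(x)})\geq1\qquad\hbox{for }x\in\Delta_d(\kappa).
\end{equation}
For $d=1$ use the Riesz lemma.

Suppose that $w$ is defined on $\Delta_d(\kappa)$, where $d<n$. Let $b$ be a $(d+1)$-block and $\Y_b=\X_{\min b}$. The map
$\phi_b(a)=w(a[b])$ is already defined on the boundary $\partial\Delta_{d+1}$, and $\dist(\phi_b(a),\Y_b)\geq1$ there. The family of all $\phi_b$ is
equicontinuous, since it is so on each of the finitely many closed facets.

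Choose $e_b$ with $\|e_b\|\leq\lambda_d$ at distance at least $1$ from the span of $\Y_b$ and the range of $\phi_b$. Let $o$ be the barycenter of
$\Delta_{d+1}$ and put
$$\psi_b((1-t)a+to)=(1-t)\phi_b(a)+te_b\qquad(a\in\partial\Delta_{d+1},\ 0\leq t\leq1).$$
The maps $\psi_b$ are equicontinuous and bounded by $\lambda_d\leq2$. The distance of the displayed vector from $\Y_b$ is at least
$\max(t,1-3t)\geq1/4$. Therefore the maps
$$\chi_b(a)=\frac{\psi_b(a)}{\min(1,\dist(\psi_b(a),\Y_b))}\qquad(a\in\Delta_{d+1})$$
are equicontinuous and bounded by $8$. Moreover $\chi_b$ extends $\phi_b$, and $1\leq\dist(\chi_b(a),\Y_b)\leq\lambda_d$ for all $a$.

It remains to reduce the norm. Fix a finite continuous partition of unity $(\rho_j)$ on $\Delta_{d+1}$, the same for all $b$, such that every
$\chi_b$ oscillates by at most $\theta$ on the support of each $\rho_j$. Pick a point $a^j$ in this support, taking it in the boundary if possible.
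If $a^j$ is in the boundary, put $y_{b,j}=0$. Otherwise choose $y_{b,j}\in\Y_b$ with $\|\chi_b(a^j)-y_{b,j}\|\leq\lambda_d+\theta$. In both cases
$\|y_{b,j}\|\leq10$, and $\|\chi_b(a)-y_{b,j}\|\leq\lambda_{d+1}$ whenever $\rho_j(a)\neq0$. Put
$$w(a[b])=\sum_j\rho_j(a)(\chi_b(a)-y_{b,j}).$$
On the boundary this agrees with the previous definition. These maps are equicontinuous, their values have norm at most $\lambda_{d+1}$, and
they are at distance at least $1$ from $\Y_b$. As $\supp(a[b])=b$ for interior points $a$, we obtain \eqref{w} for $d+1$.

The image of each face under $w$ is compact, so it is contained in some $\X_\gamma$. Hence there is a club $E\subseteq\kappa$ such that
$w(x)\in\X_\gamma$ whenever $\gamma\in E$ and $\supp(x)\subseteq\gamma$. Restrict $w$ to the points supported by $E$, identify $E$ with $\kappa$ by its
increasing enumeration, and put $z=w/\|w\|$. Since $1\leq\|w(x)\|\leq1+\varepsilon$, both (1) and (2) follow.
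\end{proof}

\begin{proposition}\label{ap>ramsey}
Suppose that $\kappa$ is regular and uncountable and that $\AP(\kappa)$ holds. Then every Banach space of density at least $\kappa$ has a Ramsey
unit sphere.
\end{proposition}
\begin{proof}
Let $\X$, $(Z,\rho)$, $F$ and $0<\varepsilon<1$ be given. Put $\theta=\varepsilon/6$ and fix a $\theta$-net $t_1,\dots,t_{n-1}$ in $Z$. The map
$g(t)=(\rho(t,t_j))_{j<n}$ from $Z$ into $\R^{n-1}$ is Lipschitz and satisfies
$$\rho(t,t')\leq|g(t)-g(t')|+2\theta.$$
Let $z$ be given by Lemma \ref{riesz-simplex}. Proposition \ref{simplex} applies to $\Phi(x,x')=g(F(z(x),z(x')))$ and gives $a$, $v$ and
$(b_\alpha)_{\alpha<\omega_1}$. Put $y_\alpha=z(a[b_\alpha])$. Condition (1) of Definition \ref{def-ramsey} follows from Lemma
\ref{riesz-simplex} (2). All the vectors $g(F(y_\alpha,y_\beta))$, $\alpha<\beta$, are within $2\theta$ of $v$. So the diameter in condition (2) is at
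most $4\theta+2\theta=\varepsilon$.
\end{proof}

For $\X=\ell_2(\kappa)$ one can use $z(x)=x/\|x\|_2$ in this proof. The sequence $(y_\alpha)$ is then orthonormal.

\begin{proposition}\label{ramsey>equi}
If $S_\X$ is Ramsey, then statements (1) and (2) of Corollary \ref{main-equi} hold for every $\varepsilon>0$.
\end{proposition}
\begin{proof}
Fix $0<\eta<\min(1/2,\varepsilon/6)$.

(1) Apply Definition \ref{def-ramsey} to $F(x,y)=\|x-y\|$ and $\eta$. We get $(y_\alpha)$ and $r\geq1/2$ such that all the distances
$\|y_\alpha-y_\beta\|$, $\alpha\neq\beta$, lie in $[r,r+\eta]$. For $\alpha>0$ put $x_\alpha=(y_\alpha-y_0)/\|y_\alpha-y_0\|$. This vector is within
$\eta/r$ of $(y_\alpha-y_0)/r$. Hence $\|x_\alpha-x_\beta\|$ differs from $1$ by at most $3\eta/r<\varepsilon$ for $0<\alpha<\beta$.

(2) Let $F(x,y)$ be the function $(s,t)\mapsto\|sx+ty\|$ on the unit sphere of $\ell_1^2$. Then $F$ is a Lipschitz map into the set of
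$1$-Lipschitz functions with values in $[0,1]$, which is compact in the uniform metric. Let $(y_\alpha)$ be given for $F$ and $\eta$, and put
$N(s,t)=\|sy_0+ty_1\|$. We have
$$N(s,t)\geq\max(|t|/2,|s|-|t|)\geq(|s|+|t|)/5.$$
So for $\alpha<\beta$ the number $\|sy_\alpha+ty_\beta\|$ differs from $N(s,t)$ by at most $\eta(|s|+|t|)\leq5\eta N(s,t)$.
\end{proof}

\section{The consistency of the antipodal principle}

Throughout this section $\kappa$ is a measurable cardinal. The main step shows that, given a name for an antipodal coloring, a tower can be cut at a
suitable place and continued by a forcing which adds a homogeneous sequence.

\begin{proposition}\label{step}
Let $T$ be a tower of length $\kappa$, let $n\geq1$ and let $C\subseteq\N$ be finite. Suppose that $p_0\in\PP_\kappa$ forces that the names $\dot c(b,b')$,
for $n$-blocks $b<b'$ in $\kappa$, form an antipodal coloring with colors in $C$. Let $D\subseteq\kappa$ be a club such that $\dot c(b,b')$ is a
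$\PP_\delta$-name whenever $b\cup b'\subseteq\delta\in D$.

Then there are $\delta\in D$, a condition $p^*\leq p_0$ in $\PP_\delta$, and a tower $T'$ of length $\delta+1$ extending $T|\delta$, such that $p^*$ forces in
the forcing of $T'$ that some sequence of blocks in $\delta$ is homogeneous for $\dot c$.
\end{proposition}

The proof takes up Sections 4.1 and 4.2. There we write $\PP=\PP_\kappa$.

\subsection{Splitting the conditions}

Let $\AAA$ be the expansion of $(V_\kappa,\in)$ by the order of $\PP$ and by the relations
$$\{(p,\zeta,i,j):p\forces i\mathrel{\dot\leq_\zeta}j\},\qquad\{(p,b,b',k):p\forces k\in\dot c(b,b')\}.$$
Apply Lemma \ref{models} with $x_0=p_0$. Since $\omega_1\subseteq M_u$, a condition belongs to $M_u$ exactly when its domain is included in $M_u$.
The maps $\pi_{u,v}$ act on conditions by moving their domains. They preserve the order and the two relations above. If $u'\subseteq u$ and
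$v'=\pi_{u,v}[u']$, then $\pi_{u,v}(p|M_{u'})=\pi_{u,v}(p)|M_{v'}$ for $p\in\PP\cap M_u$. We call $p|M_\emptyset$ the \emph{stem} of $p$.

\begin{lemma}\label{restrict}
Let $u\subseteq I$ be finite and $p,q\in\PP$.
\begin{enumerate}
\item If $b\cup b'\subseteq u$ and $p\forces k\in\dot c(b,b')$, then $p|M_u\forces k\in\dot c(b,b')$.
\item If $p\leq q$, then $p|M_u\leq q|M_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi$ be a statement of the form $k\in\dot c(b,b')$ or $i\mathrel{\dot\leq_\zeta}j$, with $b,b',\zeta\in M_u$. Suppose that $p$ forces $\psi$ and
$p|M_u$ does not. Then some $s\leq p|M_u$ has no extension forcing $\psi$. By elementarity we may take $s\in M_u$. But then $s$ and $p$ are compatible by
Lemma \ref{glue} (3), a contradiction. This proves (1). Applied to the statements $p(\zeta)\mathrel{\dot\leq_\zeta}q(\zeta)$ for
$\zeta\in\dom(q)\cap M_u$, it also proves (2).
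\end{proof}

Divide the first $\omega_1$ elements of $I$ into consecutive $n$-blocks $(b_\alpha)_{\alpha<\omega_1}$. Put $\BB=\PP\cap M_{b_0}$. For $q\in\BB$ and an
$n$-block $b\subseteq I$, let $q^b=\pi_{b_0,b}(q)$. All the copies $q^b$ have the same stem as $q$.

\begin{definition}
Let $q,q'\in\BB$ and $k\in C$. A $k$-link from $q$ to $q'$ is a condition $r\in\PP\cap M_{b_0\cup b_1}$ such that
$$r|M_{b_0}=q,\qquad r|M_{b_1}=(q')^{b_1},\qquad r\forces k\in\dot c(b_0,b_1).$$
We write $q\sim_kq'$ if there are both a $k$-link from $q$ to $q'$ and a $k$-link from $q'$ to $q$.
\end{definition}

The relation $\sim_k$ is symmetric, and related conditions have the same stem.

\begin{lemma}\label{mono}
Suppose that $q\sim_kq'$, and that $s\leq q$ and $s'\leq q'$ are elements of $\BB$ with the same stem. Then $s\sim_ks'$.
\end{lemma}
\begin{proof}
Let $r$ be a $k$-link from $q$ to $q'$. Since $M_{b_0}\cap M_{b_1}=M_\emptyset$, the union
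$$s\cup(s')^{b_1}\cup r|(\kappa\setminus(M_{b_0}\cup M_{b_1}))$$
is a condition. It extends $r$ by Lemma \ref{glue}, so it is a $k$-link from $s$ to $s'$. The other direction is the same.
\end{proof}

The next lemma is the only place where we use the antipodality of the coloring.

\begin{lemma}\label{split}
For every $q\in\BB$ with $q\leq p_0$ there are $k\in C$ and $q_0,q_1\leq q$ in $\BB$ such that $q_0\sim_kq_1$.
\end{lemma}
\begin{proof}
Fix $2n$-blocks $L<R$ in $I$ and put $\pi=\pi_{L,R}$. Note that $\pi[L_\sigma]=R_\sigma$ for each $\sigma\in\{0,1\}^n$. Call $p\in\PP$
\emph{symmetric} if $\pi(p|M_L)=p|M_R$.

We first check that
$$p_1=\bigcup_\sigma\big(q^{L_\sigma}\cup q^{R_\sigma}\big)$$
is a condition. The common points of $L_\sigma$ and $L_\tau$ occupy the same positions in both blocks. So, by Lemma \ref{models} (2), the conditions
$q^{L_\sigma}$ and $q^{L_\tau}$ have the same restriction to $M_{L_\sigma\cap L_\tau}=M_{L_\sigma}\cap M_{L_\tau}$. The same is true for $R$. Also
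$M_L\cap M_R=M_\emptyset$, and all the copies of $q$ have the same stem. Thus $p_1$ is a condition. It is symmetric, and $p_1\leq p_0$ because
$p_0\in M_\emptyset$.

Next we show that, for each $\sigma$, every symmetric $p$ has a symmetric extension which decides $\dot c(L_\sigma,R_{\bar\sigma})$. Put
$u=L_\sigma\cup R_{\bar\sigma}$. By elementarity there is $s\in M_u$ which extends $p|M_u$ and decides this set of colors. Consider the mirror images
$$s_1=\pi(s|M_{L_\sigma})\in M_{R_\sigma},\qquad s_2=\pi^{-1}(s|M_{R_{\bar\sigma}})\in M_{L_{\bar\sigma}}.$$
By Lemma \ref{restrict} (2) and the symmetry of $p$, we have $s_1\leq p|M_{R_\sigma}$ and $s_2\leq p|M_{L_{\bar\sigma}}$. The sets $u$, $R_\sigma$ and
$L_{\bar\sigma}$ are pairwise disjoint, so any two of the corresponding models intersect in $M_\emptyset$. The conditions $s,s_1,s_2$ have the same stem. Hence
$$p'=s\cup s_1\cup s_2\cup p|\big(\kappa\setminus(M_u\cup M_{R_\sigma}\cup M_{L_{\bar\sigma}})\big)$$
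is a condition, and it extends $s$ and $p$ by Lemma \ref{glue}. By Lemma \ref{models} (3),
\begin{align*}
p'|M_L&=s|M_{L_\sigma}\ \cup\ s_2\ \cup\ p|\big(M_L\setminus(M_{L_\sigma}\cup M_{L_{\bar\sigma}})\big),\\
p'|M_R&=s_1\ \cup\ s|M_{R_{\bar\sigma}}\ \cup\ p|\big(M_R\setminus(M_{R_\sigma}\cup M_{R_{\bar\sigma}})\big).
\end{align*}
The map $\pi$ sends the first line to the second term by term, so $p'$ is symmetric.

Applying this $2^n$ times we obtain a symmetric $p\leq p_1$ which decides all the sets $\dot c(L_\sigma,R_{\bar\sigma})$. Since $p\leq p_0$, there are
$\sigma$ and $k$ such that
$$p\forces k\in\dot c(L_\sigma,R_{\bar\sigma})\cap\dot c(L_{\bar\sigma},R_\sigma).$$
Define $q_0,q_1\in\BB$ by $q_0^{L_\sigma}=p|M_{L_\sigma}$ and $q_1^{L_{\bar\sigma}}=p|M_{L_{\bar\sigma}}$. As $p\leq p_1$, Lemma \ref{restrict} (2) gives
$q_0,q_1\leq q$. By symmetry, $p|M_{R_\sigma}=q_0^{R_\sigma}$ and $p|M_{R_{\bar\sigma}}=q_1^{R_{\bar\sigma}}$. Now transfer the conditions
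$p|M_{L_\sigma\cup R_{\bar\sigma}}$ and $p|M_{L_{\bar\sigma}\cup R_\sigma}$ to $M_{b_0\cup b_1}$ by the isomorphisms. By Lemma \ref{restrict} (1), the first becomes a
$k$-link from $q_0$ to $q_1$ and the second a $k$-link from $q_1$ to $q_0$.
\end{proof}

\begin{lemma}\label{dense}
There are $k\in C$ and $q_*\leq p_0$ in $\BB$ such that every $q\leq q_*$ in $\BB$ has extensions $q_0,q_1\in\BB$ with $q_0\sim_kq_1$.
\end{lemma}
\begin{proof}
Otherwise, starting from $p_0$ and treating the finitely many colors one at a time, we find $q\leq p_0$ in $\BB$ which has no such extensions for any $k$.
This contradicts Lemma \ref{split}.
\end{proof}

\subsection{Adding a homogeneous sequence}

Fix $k$ and $q_*$ as in Lemma \ref{dense}. From now on we say ``link'' and write $\sim$, without mentioning $k$. Let $p^*$ be the stem of $q_*$; by Lemma
\ref{restrict} (2) we have $p^*\leq p_0$. Put $\delta=\sup\bigcup_{\alpha<\omega_1}b_\alpha$, so that $\delta\in D$. We abbreviate
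$$M^\alpha=M_{b_\alpha},\quad M^{\alpha\beta}=M_{b_\alpha\cup b_\beta},\quad q^\alpha=q^{b_\alpha},\quad r^{\alpha\beta}=\pi_{b_0\cup b_1,b_\alpha\cup b_\beta}(r).$$
By Lemma \ref{models} (4), all the conditions in these models belong to $\PP_\delta$. If $r$ is a link from $q$ to $q'$ and $\alpha<\beta$, then
\begin{equation}\label{link}
r^{\alpha\beta}|M^\alpha=q^\alpha,\qquad r^{\alpha\beta}|M^\beta=(q')^\beta,\qquad r^{\alpha\beta}\forces k\in\dot c(b_\alpha,b_\beta).
\end{equation}
For $p\in\PP$ let $S(p)$ be the finite set of those $\alpha<\omega_1$ for which $b_\alpha$ meets the support of some element of
$\dom(p)\cap\bigcup_uM_u$. If $\beta\notin S(p)$ and $\alpha\neq\beta$, then
\begin{equation}\label{away}
p|M^\beta=p|M_\emptyset,\qquad p|M^{\alpha\beta}=p|M^\alpha.
\end{equation}

Given a generic filter $G\subseteq\PP_\delta$, let $\QQ$ consist of all finite $u\subseteq\omega_1$ such that
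\begin{itemize}
\item[(Q1)] $q_*^\alpha\in G$ for every $\alpha\in u$,
\item[(Q2)] for all $\alpha<\beta$ in $u$ there are $q\sim q'$ and a link $r$ from $q$ to $q'$ with $r^{\alpha\beta}\in G$.
\end{itemize}
We order $\QQ$ by reverse inclusion and let $\dot\QQ$ be its name.

\begin{lemma}\label{ccc}
$\PP_\delta$ forces that $\dot\QQ$ is c.c.c.
\end{lemma}
\begin{proof}
Let $p\in\PP_\delta$ force that $(\dot u_\xi)_{\xi<\omega_1}$ is a sequence in $\dot\QQ$. We will find $\xi<\eta$ and $p'\leq p$ which forces
$\dot u_\xi\cup\dot u_\eta\in\dot\QQ$.

For each $\xi$ choose $p_\xi\leq p$ in $\PP_\delta$ which decides $\dot u_\xi$ to be $u_\xi$ and extends finitely many conditions witnessing (Q1) and (Q2) for
$u_\xi$. By the $\Delta$-system lemma we may pass to an uncountable set of indices and find $u$, $l$ and $\tau<\omega_1$ such that, with
$\gamma=\min b_\tau$, for all $\xi<\eta$ we have
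\begin{itemize}
\item[(a)] $u_\xi=u\cup v_\xi$, where $|v_\xi|=l$ and $u\cup\{\tau\}<v_\xi<v_\eta$,
\item[(b)] $v_\xi\cap S(p_\eta)=v_\eta\cap S(p_\xi)=\emptyset$,
\item[(c)] $\dom(p_\xi)\cap\dom(p_\eta)\subseteq\gamma$.
\end{itemize}
For (b), make the sets $v_\xi\cup S(p_\xi)$ a $\Delta$-system and discard the finitely many $\xi$ for which $v_\xi$ meets its root. For (c), note that
the root of a $\Delta$-system of the domains is a finite subset of $\delta$, and that the blocks $b_\alpha$ are cofinal in $\delta$. We may assume that $l>0$,
since otherwise any two compatible conditions $p_\xi,p_\eta$ will do. By Lemma \ref{models} (4),
\begin{equation}\label{low}
M^\alpha\cap\gamma=M^{\alpha\beta}\cap\gamma=M_\emptyset\cap\kappa\qquad\hbox{for }\tau\leq\alpha<\beta.
\end{equation}

For $i\leq l$ define $w_{\xi,i}\in\BB$ by $w_{\xi,i}^\alpha=p_\xi|M^\alpha$, where $\alpha=v_\xi(i)$. The conditions $w_{\xi,i}$ have the same stem as $p_\xi$.
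The choice of $p_\xi$, together with Lemmas \ref{restrict} (2) and \ref{mono}, gives
\begin{equation}\label{old}
w_{\xi,i}\leq q_*,\qquad w_{\xi,i}\sim w_{\xi,j}\quad\hbox{for }i\neq j.
\end{equation}

\emph{Choice of $\xi$ and $\eta$.} We move the conditions $w_{\xi,i}$ to places which do not depend on $\xi$. By \eqref{low} and Lemma \ref{models} (3),
$$\bar p_\xi=p_\xi|\gamma\ \cup\ \bigcup_{1\leq i\leq l}w_{\xi,i}^{\tau+i}$$
is a condition. Since $\PP_\delta$ is c.c.c., there are $\xi<\eta$ and $\bar p\leq\bar p_\xi,\bar p_\eta$. Put $t=\bar p|\gamma$ and define $w_i\in\BB$ by
$w_i^{\tau+i}=\bar p|M^{\tau+i}$. The conditions $t,w_1,\dots,w_l$ have the same stem, and
$$t\leq p_\xi|\gamma,\ p_\eta|\gamma,\qquad w_i\leq w_{\xi,i},\ w_{\eta,i}.$$

\emph{Splitting.} By Lemma \ref{glue} (3), the stem of a condition can always be replaced by any stronger element of $\PP\cap M_\emptyset$. Apply Lemma
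\ref{dense} to $w_1,\dots,w_l$ in turn, each time first replacing the stem by the one obtained at the previous step. At the end replace all the stems by the
last one, which we call $s$. By Lemma \ref{mono} we get $x_i,y_i\leq w_i$ in $\BB$, all with stem $s\leq t|M_\emptyset$, such that $x_i\sim y_i$. For $i\neq j$
we have $x_i\leq w_{\xi,i}$ and $y_j\leq w_{\xi,j}$. So \eqref{old} and Lemma \ref{mono} give $x_i\sim y_j$ in this case too. For all $i,j\leq l$ choose a link
$r_{ij}$ from $x_i$ to $y_j$.

\emph{Amalgamation.} Write $\alpha_i=v_\xi(i)$ and $\beta_j=v_\eta(j)$, so that $\alpha_i<\beta_j$. Two distinct models of the form $M^{\alpha_i\beta_j}$
intersect in $M^{\alpha_i}$, in $M^{\beta_j}$ or in $M_\emptyset$. On these models $r_{ij}^{\alpha_i\beta_j}$ is equal to $x_i^{\alpha_i}$, $y_j^{\beta_j}$ and
$s$ respectively. Hence $r=\bigcup_{i,j}r_{ij}^{\alpha_i\beta_j}$ is a condition. Put $W=\bigcup_{i,j}M^{\alpha_i\beta_j}$ and
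$$p'=r\ \cup\ t|(\gamma\setminus W)\ \cup\ p_\xi|(\delta\setminus(\gamma\cup W))\ \cup\ p_\eta|(\delta\setminus(\gamma\cup W)).$$
By (c), the four parts have pairwise disjoint domains, so $p'\in\PP_\delta$.

We check that $p'\leq p_\xi$. By \eqref{low} we have $t|W=t|M_\emptyset$, and $p'\leq s\leq t|M_\emptyset$. So $p'\leq t\leq p_\xi|\gamma$. By (b) and
\eqref{away}, for all $i,j$,
$$p'\leq x_i^{\alpha_i}\leq w_{\xi,i}^{\alpha_i}=p_\xi|M^{\alpha_i}=p_\xi|M^{\alpha_i\beta_j}.$$
The rest of $p_\xi$ is included in $p'$. So $p'\leq p_\xi$ by Lemma \ref{glue} (2). The same argument with $y_j\leq w_{\eta,j}$ gives $p'\leq p_\eta$. Thus
$p'$ forces that $u_\xi$ and $u_\eta$ are in $\dot\QQ$. The remaining pairs in $u_\xi\cup u_\eta$ are the pairs $\alpha_i<\beta_j$, and for them (Q2) is
witnessed by $r_{ij}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let $p\leq p^*$ be in $\PP_\delta$ and let $\alpha\notin S(p)$. By \eqref{away}, the union $p\cup q_*^\alpha|(\kappa\setminus M_\emptyset)$ is a condition, and
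it extends $p$ and $q_*^\alpha$. So $p^*$ forces that $\dot\QQ$ contains uncountably many singletons.

Work in an extension by a generic $G\subseteq\PP_\delta$ containing $p^*$. Since $\QQ$ is c.c.c., some $u_0\in\QQ$ forces that uncountably many singletons
belong to the generic filter. Indeed, otherwise the indices of these singletons would be forced to be bounded by a fixed countable ordinal, which is absurd. So
forcing with $\QQ$ below $u_0$ adds an uncountable $J\subseteq\omega_1$ all of whose pairs are in $\QQ$. By (Q2) and \eqref{link}, the sequence
$(b_\alpha)_{\alpha\in J}$ is homogeneous. Pull back the order of $\QQ$ along a surjection from $\omega_1$ onto the set of extensions of $u_0$. This gives a
c.c.c. preorder on $\omega_1$ which adds such a set $J$.

Let $T'$ be $T|\delta$ followed by a name for this preorder if $p^*\in G$, and for the trivial preorder $\omega_1\times\omega_1$ otherwise. The name can be
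taken in $V_\kappa$.
\end{proof}

\subsection{The final model}

We still need a tower which is continued in the right way for every coloring. As is often done in place of a guessing sequence, we choose the tower generically.

\begin{proposition}\label{con-ap}
There is a cardinal preserving generic extension in which $\kappa=2^\omega$ is regular and both ${\sf MA}(\omega_1)$ and $\AP(2^\omega)$ hold.
\end{proposition}
\begin{proof}
Let $\SSS$ be the set of all towers which belong to $V_\kappa$, ordered by end-extension. It has cardinality $\kappa$ and is closed under unions of chains of
length less than $\kappa$. So it preserves cardinals, does not change $V_\kappa$, and leaves $\kappa$ inaccessible. The union of a generic filter $K\subseteq\SSS$
is a tower of length $\kappa$ in $V[K]$. Our model is the extension of $V[K]$ by the c.c.c. forcing $\PP_\kappa$ of this tower.

Every subset of $\omega_1$ in this model is added by some $\PP_\eta$ with $\eta<\kappa$. By the genericity of $K$, every $\PP_\eta$-name for a preorder on
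$\omega_1$ is considered at cofinally many later stages, where we force with it if it is c.c.c. and trivially otherwise. This gives ${\sf MA}(\omega_1)$ and
$2^\omega=\kappa$ in the usual way.

Suppose that $\AP(\kappa)$ fails. Then there are $n$, a finite $C\subseteq\N$, a finite function $p_0$, and $T_0\in\SSS$ such that $T_0$ forces the following
about some $\SSS$-name for a family $(\dot c(b,b'))_{b<b'}$ of $\PP_\kappa$-names:
\begin{itemize}
\item[$(**)$] $p_0$ forces that $\dot c$ is an antipodal coloring with no homogeneous sequence.
\end{itemize}
We may assume that $T_0$ is long enough to have $p_0$ as a condition. We may also assume that each $\dot c(b,b')$ is given by a countable maximal antichain
whose elements are labelled by subsets of $C$. Such a name belongs to $V_\kappa$ and is a $\PP_\eta$-name for all sufficiently large $\eta<\kappa$.

Working in $V$, build a sequence $(T_i)_{i<\kappa}$ in $\SSS$ of proper end-extensions, taking unions at limits. Choose $T_{i+1}$ so that it decides the names
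$\dot c(b,b')$ for all blocks $b<b'$ in $i$, and is so long that the decided values are names in its own forcing. Let $T=\bigcup_{i<\kappa}T_i$, and let
$\dot c^*(b,b')$ be the decided values. Then $T$ is a tower of length $\kappa$ in $V$.

The antipodality condition at a fixed pair $L<R$ involves only finitely many names. For large $i$, whether $p_0$ forces it depends only on $T_i$, and not on the
tower which continues $T_i$. Hence, by $(**)$, the condition $p_0$ forces in the forcing of $T$ that $\dot c^*$ is antipodal.

Let $D$ be the club of limit ordinals $\delta<\kappa$ such that $T_\delta$ has length $\delta$. For $\delta\in D$ and $b\cup b'\subseteq\delta$, the name
$\dot c^*(b,b')$ is a $\PP_\delta$-name, and $T_\delta=T|\delta$ forces that it is equal to $\dot c(b,b')$. Apply Proposition \ref{step} to $T$, $\dot c^*$, $p_0$ and
$D$, obtaining $\delta$, $p^*$ and $T'$. Then $T'\in\SSS$ extends $T_\delta$. If $T'\in K$, then $p^*\leq p_0$ forces that $\dot c$ has a homogeneous sequence
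after stage $\delta+1$. This sequence remains homogeneous, and of length $\omega_1$, in the final model. This contradicts $(**)$.
\end{proof}

\section{A sphere which is not Ramsey for triples}

The proof of Theorem \ref{main} relies on the possibility of reversing the order of two points in each coordinate separately. For three points of the Cantor set
there is another invariant, namely which two of them are closest. It cannot always be varied separately in each coordinate, and a norm can detect it.

Put $N(s,t)=\max(|s|+|t|/2,\ |t|+|s|/2)$. This is a symmetric norm on $\R^2$ which is monotone in $|s|$ and $|t|$, and $N(s,0)=|s|$. Define norms $N_j$ on the
spaces of real functions on $\{0,1\}^j$ by letting $N_0$ be the absolute value and
$$N_{j+1}(x)=N(N_j(x_0),N_j(x_1)),\qquad\hbox{where }x_i(s)=x(i^\frown s).$$
Let $x$ be a finitely supported real function on $\{0,1\}^\N$. Choose $j$ such that the points $f\in\supp(x)$ have distinct restrictions $f|j$ to the first $j$
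coordinates, and put
$$\|x\|=N_j\Big(\sum_{f\in\supp(x)}x(f)1_{\{f|j\}}\Big).$$
This does not depend on $j$, and it defines a norm. Let $\X$ be the completion, and write $e_f=1_{\{f\}}$. As $\|e_f-e_g\|=3/2$ for $f\neq g$, the space $\X$
has density $2^\omega$.

Suppose that $s_1,\dots,s_l\in\{0,1\}^j$ are distinct and that $x_i$ is a finitely supported function whose support consists of extensions of $s_i$. Induction on
$j$ shows that
\begin{equation}\label{tree}
\Big\|\sum_{i\leq l}x_i\Big\|=N_j\Big(\sum_{i\leq l}\|x_i\|1_{\{s_i\}}\Big).
\end{equation}

\begin{proposition}\label{triples}
The space $\X$ has the property stated in Theorem \ref{main-triples}.
\end{proposition}
\begin{proof}
Let $(x_\alpha)_{\alpha<\omega_1}$ be $r$-separated and put $\eta=r/1000$. Choose finitely supported rational valued $y_\alpha$ with
$\|x_\alpha-y_\alpha\|<\eta$. By the $\Delta$-system lemma and counting we may assume that
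$$y_\alpha=y+\sum_{i\leq l}q_ie_{f_{\alpha,i}},$$
where all the points $f_{\alpha,i}$ are distinct, and $f_{\alpha,i}$ extends $s_i$ for some fixed distinct $s_1,\dots,s_l\in\{0,1\}^j$. Put
$\nu=N_j(\sum_i|q_i|1_{\{s_i\}})$. By \eqref{tree} we have $\frac32\nu=\|y_\alpha-y_\beta\|\geq r-2\eta$ for $\alpha\neq\beta$. So $\nu\geq0.66\,r$.

Among the tuples $(f_{\alpha,i})_{i\leq l}$ choose two which are condensation points of the set of all these tuples. They differ in every coordinate. So there are
$m$ and uncountable $A,B\subseteq\omega_1$ such that, for each $i$, the restriction $f_{\alpha,i}|m$ is constant on $A$ and constant on $B$, with two different values.

If $\alpha<\beta<\gamma$, $\alpha,\beta\in A$ and $\gamma\in B$, then for every $i$
$$\|e_{f_{\alpha,i}}+e_{f_{\beta,i}}-2e_{f_{\gamma,i}}\|=N(N(1,1),2)=11/4.$$
So $\|y_\alpha+y_\beta-2y_\gamma\|=11\nu/4$ by \eqref{tree}. If instead $\alpha,\gamma\in A$ and $\beta\in B$, the corresponding number is $N(N(1,2),1)=3$, and
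$\|y_\alpha+y_\beta-2y_\gamma\|=3\nu$. Triples of both kinds exist. Returning to the vectors $x_\alpha$, we find two values which differ by at least
$\nu/4-8\eta\geq r/8$.
\end{proof}

\section{Concluding remarks}

In our model the continuum is weakly inaccessible, and Theorem \ref{main} says nothing about spaces of smaller density. In particular it answers Question $(E')$
of \cite{pk-ramsey} only for the density $2^\omega$. We have not tried to optimize the large cardinal hypothesis. We do not know whether it can be removed, or
whether the conclusion of Theorem \ref{main} is consistent with $2^\omega=\omega_2$. Nor do we know whether this conclusion follows from Shelah's two-color
relation alone.

The Borsuk-Ulam theorem gives an exact coincidence of two values. The error $\varepsilon$ appears only because Definition \ref{def-ap} allows finitely many colors.
Shelah's theorem has versions with fewer than $\mu$ colors at uncountable cardinals $\mu=\mu^{<\mu}$ \cite{shelah4}. This suggests the following problem. Is it
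consistent, for some $\mu>2^\omega$, that every Banach space of density $2^\mu$ contains an equilateral set of cardinality $\mu^+$? The Erd\H{o}s-Rado theorem
gives such sets only in spaces of density bigger than $2^\mu$.

\begin{thebibliography}{99}

\bibitem{bmr} P. Borodulin-Nadzieja, M. Marsy, K. Ryduchowski, \emph{Non-separable combinatorial Banach spaces}, arXiv:2610.01919.

\bibitem{day} M. M. Day, \emph{On the basis problem in normed spaces}, Proc. Amer. Math. Soc. 13 (1962), 655--658.

\bibitem{ghk} O. Guzm\'an, M. Hru\v s\'ak, P. Koszmider, \emph{Almost disjoint families and the geometry of nonseparable spheres}, arXiv:2212.05520.

\bibitem{hkr} P. H\'ajek, T. Kania, T. Russo, \emph{Separated sets and Auerbach systems in Banach spaces}, Trans. Amer. Math. Soc. 373 (2020), 6961--6998.

\bibitem{jech} T. Jech, \emph{Set theory}, third millennium edition, Springer, Berlin, 2003.

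\bibitem{equi} P. Koszmider, \emph{Uncountable equilateral sets in Banach spaces of the form $C(K)$}, Israel J. Math. 224 (2018), 83--103.

\bibitem{pk-kottman} P. Koszmider, \emph{Banach spaces in which large subsets of spheres concentrate}, J. Inst. Math. Jussieu 23 (2024), 737--752.

\bibitem{pk-ramsey} P. Koszmider, \emph{On Ramsey-type properties of the distance in nonseparable spheres}, arXiv:2308.07668.

\bibitem{pk-kamil} P. Koszmider, K. Ryduchowski, \emph{Equilateral and separated sets in some Hilbert generated Banach spaces}, arXiv:2301.07413.

\bibitem{pk-hugh} P. Koszmider, H. Wark, \emph{Large Banach spaces with no infinite equilateral sets}, arXiv:2104.05330.

\bibitem{matousek} J. Matou\v sek, \emph{Using the Borsuk-Ulam theorem}, Springer, Berlin, 2003.

\bibitem{shelah1} S. Shelah, \emph{Was Sierpi\'nski right? I}, Israel J. Math. 62 (1988), 355--380.

\bibitem{shelah4} S. Shelah, \emph{Was Sierpi\'nski right? IV}, J. Symbolic Logic 65 (2000), 1031--1054.

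\bibitem{sierpinski} W. Sierpi\'nski, \emph{Sur un probl\`eme de la th\'eorie des relations}, Ann. Scuola Norm. Sup. Pisa (2) 2 (1933), 285--287.

\bibitem{terenzi} P. Terenzi, \emph{Equilater sets in Banach spaces}, Boll. Un. Mat. Ital. A (7) 3 (1989), 119--124.

\end{thebibliography}

\end{document}
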